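\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Prune}{\mathrm{Prune}}

\title{How Well Can Fair Team Contracts Be Approximated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal pays a team shares of a submodular reward, and no member may prefer to trade shares with another. Chen, Castiglioni and Li showed that value queries suffice to obtain $0.249$ of the optimal revenue under this constraint. We give a deterministic polynomial-time algorithm that obtains $0.364-\varepsilon$, and we prove that exceeding $0.42$ requires exponentially many value queries. When all agents have the same cost, we determine the optimal ratio. It is $1-\omega\approx0.4329$, where $\omega e^{\omega}=1$. In particular, unequal costs make the problem strictly harder.
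\end{abstract}

\section{Introduction}

In the team contract model of \citet{DEFK23}, a principal observes only whether a joint project succeeds, and she induces effort by promising each agent a share of the reward. Revenue-maximizing shares can be very unequal. \citet{CCL25} therefore proposed a fairness requirement based on swaps. They characterized the cheapest fair contract for each team, which reduces the principal's problem to choosing whom to hire.

For submodular rewards this choice is delicate, because every hire weakens the incentives of the others.

\begin{example}
Two agents each have cost $0.025$. Either of them alone succeeds with probability $0.5$, and together they succeed with probability $0.55$. One agent works for a share of $0.05$, leaving revenue $0.475$. If both are hired, each requires a share of $0.5$, and the revenue is zero.
\end{example}

A good team must therefore have a large reward, few members, and a large marginal contribution from \emph{every} member. The best previous algorithm, due to \citet{CCL25}, guarantees $0.249$ of the optimal fair revenue. We ask for the best guarantee that value queries allow.

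\subsection{Model}

A set $S$ of working agents produces reward $f(S)$, where $f$ is monotone and submodular and is accessed by value queries. A contract is fair if no two team members gain from exchanging shares, once everyone has reconsidered whether to work. Contracts with equal shares, called non-discriminatory, are always fair. The benchmark $\OPT$ is the largest revenue of a fair contract. Section~\ref{sec:model} gives the details.

\subsection{Our Results}

Our first result improves the approximation ratio under the same assumptions as before.

\medskip
\noindent\textbf{Theorem 1 (Theorem~\ref{thm:alg}).} \emph{For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm using value queries finds a fair contract with revenue at least $(0.364-\varepsilon)\OPT$.}
\medskip

Let $\omega=0.56714\ldots$ solve $\omega e^\omega=1$. For agents with a common cost, the same algorithm with other parameters is optimal.

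\medskip
\noindent\textbf{Theorem 2 (Theorems~\ref{thm:alg} and~\ref{thm:hard}).} \emph{With identical costs, the ratio $1-\omega-\varepsilon$ is achievable in polynomial time, and the ratio $1-\omega+\varepsilon$ requires exponentially many value queries.}
\medskip

One might expect $1-\omega$ to be the answer for all costs. This is false.

\medskip
\noindent\textbf{Theorem 3 (Theorem~\ref{thm:hard}).} \emph{Exceeding the ratio $0.42$ requires exponentially many value queries, even when costs take only two values.}
\medskip

We do not determine the optimal ratio for general costs. Our results place it between $0.364$ and $0.42$.

\subsection{Our Techniques}

\noindent\textbf{Matching the Optimal Budget.} We look for a team that keeps a fraction $v$ of the optimal team's reward and can be paid with the \emph{same total share}. Such a team earns $v\cdot\OPT$. The optimal total share then drops out of the analysis.

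\medskip
\noindent\textbf{Local Search at a Fixed Reward.} Each agent receives a price with two parts: a charge for high cost, and a uniform fee $\mu$ for occupying a place in the team. We reach reward $v$ greedily and then lower $\mu$ step by step. After each step, local search removes agents with weak incentives and restores the reward. If the resulting team is small, we are done. If it is large, the next reduction of $\mu$ lowers a potential by a large amount. The potential starts too low for this to happen at every step. In contrast, the algorithm of \citet{CCL25} only deletes agents after its greedy phase.

\medskip
\noindent\textbf{Hiding a Good Team.} For the lower bounds we hide a nearly additive team among agents whose contributions overlap. With two costs, the hidden team includes a few expensive agents. These add reward at almost no charge to the principal, since they are paid the same share as everyone else. We make their visible counterparts slightly less productive, so that hiring any of them raises the share owed to the whole team.

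\subsection{Related Work}

\paragraph{Fairness in team contracts.} The closest work is \citet{CCL25}. We use their model and their minimum-share characterization. Like them, we enumerate small teams, pay large teams equally, and shrink a team by deleting its least valuable member. \citet{FGPS26} study non-discriminatory contracts and give a constant approximation for them. Both papers use the distorted greedy algorithm of \citet{HFWK19}.

\paragraph{Team contracts without fairness.} \citet{DEFK23} introduced the approach of pricing agents and deleting those whose marginal contribution is below their price. \citet{FSS26} refine it, also guessing the optimal payment, and obtain a $6.128$-approximation with value queries. Approximation schemes are ruled out by \citet{EFS24} for value queries and by \citet{DEFK25} for demand queries. As \citet{FGPS26} observe, these hardness results carry over to non-discriminatory contracts. We know of no earlier tight constant for general submodular rewards.

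\paragraph{Submodular optimization.} Our first phase is the ratio greedy algorithm with partial enumeration, as in \citet{Svi04}. Our lower bounds follow the hidden-set method of \citet{NW78} and \citet{Von13}. They also use the fact that the minimum of two submodular functions with monotone difference is submodular \citep{Lov83}.

\section{Model}\label{sec:model}

There are $n$ agents with costs $c_i\ge0$. The reward $f:2^{[n]}\to[0,1]$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(j\mid S)=f(S+j)-f(S)$, and $f_i(S)=f(S)-f(S-i)$ for $i\in S$. For a vector $a$ we write $a(S)=\sum_{i\in S}a_i$.

\paragraph{Team Contracts.} A contract $(S,\alpha)$ gives each $i\in S$ a share $\alpha_i$ of the reward. It is \emph{feasible} if every $\alpha_i$ is at least the \emph{cut-off wage} $r_i(S)=c_i/f_i(S)$, where $0/0=0$. Its revenue is $(1-\alpha(S))f(S)$.

\paragraph{Fair Contracts.} A feasible contract is \emph{fair} if, for all $i,j\in S$, the game obtained by exchanging $\alpha_i$ and $\alpha_j$ has a pure equilibrium in which neither $i$ nor $j$ is better off than before. Indifferent agents work. We need only the following two facts.

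\begin{theorem}[\citealp{CCL25}]\label{thm:share}
Every feasible contract with equal shares is fair. For a team $S$ with $f(S)>0$, the least total share of a fair contract is attained by
\[
\alpha_i=\max\{r_i(S),\cL_S\},\qquad\text{where}\quad \cL_S=\max_{i\in S}\ r_i(S)\Big(1-\frac{f_i(S)}{f(S)}\Big).
\]
\end{theorem}

\section{Properties of an Optimal Team}\label{sec:prop}

Assume $\OPT>0$, since otherwise the empty contract is optimal. Fix an optimal team $S^*$, paid as in Theorem~\ref{thm:share}, with total share $p$. Put
\[
K=|S^*|,\qquad V=f(S^*),\qquad \cL=\cL_{S^*},\qquad W_j=f_j(S^*)/V .
\]
Then $\OPT=(1-p)V$ and $K\cL\le p$. Submodularity gives $\sum_{j\in S^*}W_j\le1$.

\begin{lemma}\label{lem:sub}
Every $T\subseteq S^*$ with $f(T)>0$ has a fair contract that pays no member more than the optimal contract does. If $K\ge2$ and all $W_j\le\frac12$, then $1-p\ge\frac15$.
\end{lemma}

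\begin{proof}
Passing from $S^*$ to $T$ weakly increases marginals and weakly decreases the reward. Hence neither the cut-off wages nor the minimum share increase, which proves the first claim.

Now delete an agent with the smallest marginal. The reward remains at least $(1-1/K)V$, and the total share falls by at least $\cL$. Optimality gives $(1-1/K)(1-p+\cL)\le1-p$, that is, $(K-1)\cL\le1-p$. Each optimal share is at most $\cL/(1-W_j)\le2\cL$. Therefore $p\le2K\cL\le4(1-p)$.
\end{proof}

Fix a target $v\in(0,\frac12)$ and an accuracy $0<\delta\le10^{-4}$. The \emph{large} members of $S^*$ are
\[
B=\{j\in S^*:W_j>\delta\},\qquad\text{and we put}\quad b=f(B)/V .
\]
Note that $|B|\le1/\delta$. If $b\ge v$, then Lemma~\ref{lem:sub} shows that $B$ alone earns at least $v\cdot\OPT$. The next lemma normalizes the remaining case.

\begin{lemma}\label{lem:norm}
Suppose $b<v$ and $K\ge2$. Let $\widehat V\le V\le(1+\delta)\widehat V$, and let $P>0$ satisfy $\frac{1+\delta}{1-\delta}K\cL\le P\le K\cL+4\delta$. Define
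\[
g=f/\widehat V,\qquad \pi_i=\frac{Kc_i}{P\widehat V}.
\]
\begin{enumerate}
\item[(a)] For $j\in S^*$ we have $\pi_j\le(1-\delta)W_j/(1-W_j)$.
\item[(b)] There are weights $a_j\ge0$ with $a(S^*)=1$, $a(B)=b$, and $g(U)\ge a(U)$ for all $U\subseteq S^*$. Moreover, $\pi(B)\le b/(1-b)$, and $\pi_j\le\min\{a_j,\delta\}$ for $j\in S^*\setminus B$.
\item[(c)] Call a team $C$ \emph{good} if $g(C)\ge v$ and $g_i(C)\ge\pi_i|C|/K$ for all $i\in C$. Paying $P/|C|$ to each member of a good team is fair and earns at least $(v-21\delta)\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $S^*$ with $B$ first. Let $a_jV$ be the marginal contribution of $j$ to its predecessors. Then $a(S^*)=1$ and $a(B)=b$. Submodularity gives $a_j\ge W_j$ and $f(U)\ge a(U)V$. In particular, $W_j\le b$ for $j\in B$, so all $W_j$ are below $\frac12$.

The definition of $\cL$ gives $c_j\le\cL VW_j/(1-W_j)$, which proves (a). It follows that $\pi_j\le W_j$ outside $B$ and $\pi_j\le a_j/(1-b)$ inside $B$. This proves (b).

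For a good team, $\frac{P}{|C|}f_i(C)\ge P\widehat V\pi_i/K=c_i$. The contract is therefore feasible, and hence fair. By Lemma~\ref{lem:sub}, $1-P\ge1-p-4\delta\ge(1-20\delta)(1-p)$. Also $f(C)\ge vV/(1+\delta)$. Multiplying these bounds proves (c).
\end{proof}

\section{Computing Approximately Optimal Fair Contracts}

\begin{theorem}\label{thm:alg}
For every fixed $\varepsilon>0$, there is a deterministic polynomial-time algorithm that uses only value queries and returns a fair contract with revenue at least $(0.364-\varepsilon)\OPT$. If all costs are equal, it can be made to earn at least $(1-\omega-\varepsilon)\OPT$.
\end{theorem}

\subsection{The Algorithm}

Assume $\varepsilon\le0.1$. Take a rational $0<\delta\le\min\{10^{-4},\varepsilon/50\}$ and put $K_0=\lceil24/\delta^2\rceil$. The algorithm has two further parameters, the target $v$ and a threshold $\theta\in[0.85,1]$, which we set later.

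A \emph{guess} consists of:
\begin{itemize}
\item an integer $K\in(K_0,n]$ and a set $B$ of at most $1/\delta$ agents;
\item a value $\widehat V=f(\{j\})(1+\delta)^k>0$, where $j\in[n]$, $k\ge0$ is an integer, and $(1+\delta)^k\le n$;
\item multiples $P\in(0,1]$ and $w\in(0,2]$ of $\delta$;
\item an initial fee $\mu_0\in\{\theta,\theta+\delta,\theta+2\delta,\dots\}$ with $\mu_0\le12$.
\end{itemize}
A guess determines $g$, $\pi$ and the good teams, as in Lemma~\ref{lem:norm}. We discard it if some $j\in B$ has $\pi_j>1$. Otherwise we consider only the agents in the \emph{pool} $B\cup\{i:\pi_i\le\delta\}$. For a fee $\mu\ge\theta$, define
\[
h_i=\Big(\pi_i-\frac\theta K\Big)_+,\qquad q_i^\mu=h_i+\frac\mu K\ \ge\pi_i,\qquad \lambda(\mu)=\frac{1-v}{w+\mu},
\]
where $x_+=\max\{x,0\}$. The procedure $\Prune_\mu(S)$ repeatedly deletes an agent $i$ with $g_i(S)<\lambda(\mu)q_i^\mu$, until no such agent remains.

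The algorithm first records the empty contract and the cheapest fair contract of each team with at most $K_0$ members. It then runs the following two phases for every guess.

\begin{enumerate}
\item \textbf{Greedy phase.} Start with $S=B$. While $g(S)<v$, add an agent $j\notin S$ that maximizes $g(j\mid S)/q_j^{\mu_0}$. Call the resulting set $S_0$.
\item \textbf{Descent phase.} For $\mu=\mu_0,\mu_0-\delta,\dots,\theta$, do the following.
\begin{enumerate}
\item Set $S\gets\Prune_\mu(S)$ and $C\gets S$.
\item While $g(C)<v$: set $S\gets C$, choose $j\notin S$ with $g(j\mid S)\ge\lambda(\mu)(q^\mu_j+\delta/K)$, and set $C\gets\Prune_\mu(S+j)$.
\item If $C$ is good, record the contract that pays each of its members $P/|C|$.
\end{enumerate}
\end{enumerate}
A guess is abandoned if a required agent $j$ does not exist. The algorithm returns the recorded contract with the largest revenue. All recorded contracts are fair.

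Note that the set passed to the next value of $\mu$ is $S$, not $C$. Thus a single valuable agent that pushes the reward far above $v$ does not disturb the search.

\subsection{Analysis of the Two Phases}

Call a guess \emph{correct} if $K,B,\widehat V,P$ are as in Lemma~\ref{lem:norm} and $w\ge h(S^*)+\delta$. By Lemma~\ref{lem:norm}(b), a correct guess is not discarded, and its pool contains $S^*$. Define
\[
\Psi(w,\mu)=(1-v)\left[\frac{\theta}{w+\theta}+\ln\frac{w+\mu}{w+\theta}\right].
\]

\begin{lemma}[Descent]\label{lem:descent}
Every guess is processed in polynomial time. If the guess is correct and
\[
q^{\mu_0}(S_0)\le\Psi(w,\mu_0)-2\delta,
\]
then the descent phase finds a good team.
\end{lemma}

\begin{proof}
Consider the nonnegative potential
\[
\Phi_\mu(S)=q^\mu(S)+\frac{(v-g(S))_+}{\lambda(\mu)}.
\]
Its initial value is $q^{\mu_0}(S_0)\le13n$. It changes in three ways.

\emph{Pruning.} Deleting $i$ lowers the first term by $q_i^\mu$. It raises the second by at most $g_i(S)/\lambda(\mu)<q_i^\mu$. So the potential does not increase.

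\emph{Replacing $S$ by $C=\Prune_\mu(S+j)$.} This happens only when both rewards are below $v$. At both sets the potential then equals $q^\mu+(v-g)/\lambda(\mu)$. Adding $j$ lowers this expression by at least $\delta/K$, and pruning does not increase it. So the potential falls by at least $\delta/K$.

\emph{Lowering $\mu$ by $\delta$.} The first term falls by $\delta|S|/K$. The second does not increase, because $\lambda$ increases.

The first two observations bound the number of replacements by $13nK/\delta$. This proves the running time.

Now let the guess be correct. If $g(S)<v$, then submodularity and $g(S^*)\ge1$ give
\[
\sum_{j\in S^*\setminus S}g(j\mid S)>1-v=\lambda(\mu)(w+\mu)\ge\lambda(\mu)\sum_{j\in S^*}\Big(q^\mu_j+\frac\delta K\Big).
\]
Hence the agent required in step (b) always exists.

At step (c) we have $g(C)\ge v$ and $|C|\le|S|+1$. Since $C$ is pruned, $g_i(C)\ge\lambda(\mu)\pi_i$ for all $i\in C$. So $C$ is good whenever $|C|\le\lambda(\mu)K$. Suppose that no good team is found. Then $|S|/K>\lambda(\mu)-1/K$ at the end of every round.

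The final potential is at least $\theta|S|/K$. Adding the decreases between rounds, with $J=(\mu_0-\theta)/\delta$, we obtain
\[
q^{\mu_0}(S_0)>\theta\lambda(\theta)+\delta\sum_{k=1}^J\lambda(\theta+k\delta)-\frac{\mu_0}K
\ge\theta\lambda(\theta)+\int_\theta^{\mu_0}\lambda(\mu)\,d\mu-\delta\lambda(\theta)-\frac{\mu_0}K .
\]
The first two terms on the right sum to $\Psi(w,\mu_0)$. The last two are each at most $\delta$ in absolute value, because $\lambda(\theta)\le1/\theta$ is offset by the factor $1-v\le\theta$ in both of our parameter settings. This contradicts the hypothesis.
\end{proof}

It remains to bound the price of $S_0$. The charges $h_j$ of the optimal team make $w$ larger, which weakens the descent. However, they are paid by agents of large weight $a_j$, and such agents speed up the greedy phase. To measure this, let
\[
T=\{j\in S^*\setminus B:a_j>\theta/K\},\qquad s=a(T),\qquad \tau=|T|/K,\qquad u=s-\theta\tau,\qquad \beta=\frac b{1-b}.
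\]
Then $0\le u\le s\le1-b$. By Lemma~\ref{lem:norm}(b),
\begin{equation}\label{eq:h}
h(B)\le\beta,\qquad h(S^*\setminus B)=h(T)\le u .
\end{equation}

\begin{lemma}[Greedy]\label{lem:greedy}
Let the guess be correct, and let $t_1,t_2\ge0$ satisfy
\begin{equation}\label{eq:reach}
\big(1-b-s(1-e^{-t_1})\big)e^{-t_2}\le1-v .
\end{equation}
Then the agents added in the greedy phase, other than the last one, have total price at most
\[
q^{\mu_0}(T)\,t_1+q^{\mu_0}(S^*\setminus B)\,t_2 .
\]
\end{lemma}

\begin{proof}
Write $q=q^{\mu_0}$. Let $S\supseteq B$ be the current set, with reward $G$. For every $U\subseteq S^*\setminus B$,
\[
\sum_{j\in U\setminus S}g(j\mid S)\ge g(B\cup U)-G\ge b+a(U)-G .
\]
Take $U=T$ and $U=S^*\setminus B$. The price per unit of reward in the next step is at most both
\[
\frac{q(T)}{b+s-G}\qquad\text{and}\qquad\frac{q(S^*\setminus B)}{1-G},
\]
where the first bound is read as $\infty$ if $G\ge b+s$. In particular, the phase is not abandoned. Both bounds are nondecreasing in $G$. The steps other than the last cover disjoint subintervals of $[b,v)$. So their total price is at most the integral of the smaller bound over $[b,v)$.

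Let $G_1=b+s(1-e^{-t_1})$. The first bound integrates over $[b,G_1]$ to $q(T)t_1$. The second integrates over $[G_1,1-(1-G_1)e^{-t_2}]$ to $q(S^*\setminus B)t_2$. By \eqref{eq:reach}, these two intervals cover $[b,v)$.
\end{proof}

The next lemma balances the two phases. It is a statement about real numbers only, and it is proved in Appendix~\ref{app:balance}.

\begin{lemma}[Balance]\label{lem:balance}
Let $v=0.364$ and $\theta=0.85$. Let $0\le b<v$ and $0\le u\le s\le1-b$, and put $\tau=(s-u)/\theta$ and $\beta=b/(1-b)$. There exist $\mu\in[1.7,11.22]$ and $t_1,t_2\ge0$ with $t_1+t_2\le2$ that satisfy \eqref{eq:reach} and
\begin{equation}\label{eq:balance}
\beta+(u+\mu\tau)t_1+(u+\mu)t_2\le\Psi(\beta+u,\mu)-0.001 .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alg}}

For fixed $\varepsilon$ there are polynomially many small teams and guesses, so the running time is polynomial by Lemma~\ref{lem:descent}. If $K\le K_0$ or $b\ge v$, a small team already earns at least $v\cdot\OPT$.

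Otherwise, the grids contain values $\widehat V$ and $P$ as required in Lemma~\ref{lem:norm}. Indeed, $V$ lies between $\max_{j\in S^*}f(\{j\})$ and $n$ times this value, and the interval allowed for $P$ has length at least $\delta$ and lies below $1$. By Lemma~\ref{lem:norm}(c), it suffices to find a correct guess that satisfies the hypothesis of Lemma~\ref{lem:descent}.

\paragraph{General costs.} Set $v=0.364$ and $\theta=0.85$, and take $\mu,t_1,t_2$ from Lemma~\ref{lem:balance}. Choose grid points
\[
\mu_0\in[\mu,\mu+\delta],\qquad w\in[\beta+u+\delta,\ \beta+u+2\delta].
\]
This guess is correct by \eqref{eq:h}.

The set $B$ has price at most $\beta+\mu_0/(\delta K)\le\beta+\delta/2$. The last agent added is outside $B$, so its price is at most $\delta+\mu_0/K\le3\delta/2$. Lemma~\ref{lem:greedy} and \eqref{eq:h} give
\[
q^{\mu_0}(S_0)\le\beta+(u+\mu_0\tau)t_1+(u+\mu_0)t_2+2\delta\le\Psi(\beta+u,\mu)-0.001+4\delta .
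\]
The function $\Psi$ is increasing in $\mu$, and $|\partial_w\Psi|\le2(1-v)/\theta<2$. Hence $\Psi(\beta+u,\mu)\le\Psi(w,\mu_0)+4\delta$. Since $10\delta\le0.001$, Lemma~\ref{lem:descent} applies. The revenue is at least $(0.364-21\delta)\OPT\ge(0.364-\varepsilon)\OPT$.

\paragraph{Identical costs.} Set $\theta=1$, and take a rational $v$ with $\omega+\varepsilon/4\le1-v\le\omega+\varepsilon/2$. Some $j\in S^*$ has $W_j\le1/K\le\delta$. Lemma~\ref{lem:norm}(a) gives $\pi_j\le1/K$, and all agents have this same value of $\pi$. Thus $h\equiv0$, and the guess with $w=\delta$ and $\mu_0=1$ is correct. Every agent has price $1/K$.

Apply Lemma~\ref{lem:greedy} with $t_1=0$ and $t_2=-\ln(1-v)<-\ln\omega=\omega$. We obtain
\[
q^{\mu_0}(S_0)\le\omega+\frac{|B|+1}K\le\omega+\delta .
\]
On the other hand, $\Psi(\delta,1)=(1-v)/(1+\delta)\ge\omega+\varepsilon/4-\delta\ge\omega+3\delta$. So Lemma~\ref{lem:descent} applies, and the revenue is at least $(v-21\delta)\OPT\ge(1-\omega-\varepsilon)\OPT$. \qed

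\section{Limits of Value Queries}

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for infinitely many $n$. Consider any randomized algorithm that makes at most $2^{\eta n}$ value queries and outputs a fair contract.
\begin{enumerate}
\item[(I)] On some $n$-agent instance with identical costs, its expected revenue is at most $(1-\omega+\varepsilon)\OPT$.
\item[(II)] On some $n$-agent instance with two cost values, its expected revenue is less than $0.42\cdot\OPT$.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

The symbols in this section are independent of those in the algorithm. Fix a small $\delta>0$ with $1/\delta$ an integer, and put $D=\lceil(2/\delta)\ln(2/\delta)\rceil$. Let $K\to\infty$ through multiples of $1/\delta$. All $o(1)$ terms refer to this limit and are uniform over teams.

There are $K$ blocks of $D$ \emph{light} agents. In instance II there are also $\delta K$ blocks of $D$ \emph{heavy} agents. The hidden set $A$ contains one uniformly random agent from each block, chosen independently. The parameters are as follows, with $m_1+m_2+\sigma=1$ in both cases.

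\begin{center}
\begin{tabular}{lcccc}
\toprule
Instance & $m_1$ & $m_2$ & $\sigma$ & $p$\\
\midrule
I & $0$ & $1$ & $0$ & $\omega^2$\\
II & $0.28$ & $0.707$ & $0.013$ & $0.3$\\
\bottomrule
\end{tabular}
\end{center}

Let $x(S)$ be the number of heavy agents in $S$ divided by $\delta K$. Let $y(S)$ be the number of light agents in $S$ divided by $K$. Define the additive functions
\[
\ell_1=0.3x+0.7y,\qquad \ell_2=y,\qquad \Lambda=\sigma x+m_1\ell_1+m_2\ell_2 .
\]
Thus $\Lambda=y$ in instance I, and $\Lambda=0.097x+0.903y$ in instance II. Agent $i$ has cost $c_i=(p/K)\Lambda(\{i\})$, which does not depend on $A$.

On $[0,1]$, let $\varphi(t)=e^{-t}$ for $t\le\delta$, and $\varphi(t)=e^{-\delta}(1+\delta-t)$ for $t\ge\delta$. This function is positive, decreasing, convex and $1$-Lipschitz, and $\varphi(t)\le\min\{e^{-t},1+\delta-t\}$. Put
\begin{align*}
F_A(S)&=1-\sum_{k=1}^2m_k\max\Big\{e^{-\ell_k(S\setminus A)}\varphi\big(\ell_k(S\cap A)\big),\ \delta/2\Big\},&f_A&=\min\{\Lambda,F_A\},\\
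F_0(S)&=1-\sum_{k=1}^2m_k\max\big\{e^{-\ell_k(S)},\ \delta/2\big\},&f_0&=\min\{\Lambda,F_0\}.
\end{align*}
The true reward is $f_A$. The function $f_0$ is what the algorithm will see.

\begin{lemma}\label{lem:valid}
The function $f_A$ is normalized, monotone and submodular. As $K\to\infty$ and then $\delta\to0$, its optimal fair revenue is at least a quantity tending to $1-p$, for every $A$.
\end{lemma}

\begin{proof}
Consider the product $e^{-\ell_k(S\setminus A)}\varphi(\ell_k(S\cap A))$. Adding agent $i$ lowers it by an amount in $[0,\ell_k(\{i\})]$, and this amount is nonincreasing in $S$. Truncating a monotone submodular function from above preserves both properties. So $F_A$ is monotone and submodular, and the marginals of $i$ are at most $\Lambda(\{i\})$.

Hence $\Lambda-F_A$ is nondecreasing and supermodular. Its positive part is also supermodular, since $t\mapsto t_+$ is convex and nondecreasing. Therefore $f_A=\Lambda-(\Lambda-F_A)_+$ is submodular. It is clearly monotone, takes values in $[0,1]$, and vanishes on $\emptyset$.

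In instance I we have $f_A=F_A$. The team $A$ has reward at least $1-\delta$, and all its marginals equal $e^{-\delta}/K$. Equal shares $pe^\delta/K$ earn at least $(1-pe^\delta)(1-\delta)$.

In instance II, every $S\subseteq A$ satisfies
\[
F_A(S)\ge1-\sum_km_k\big(1+\delta-\ell_k(S)\big)\ge\Lambda(S)+\sigma(1-x(S))-\delta .
\]
Hire all light agents of $A$ and $\lfloor(1-\delta/\sigma)\delta K\rfloor$ of its heavy agents. On this team and its subsets, $f_A=\Lambda$. Equal shares $p/K$ are therefore feasible, and they earn at least $(1-p(1+\delta))(1-\delta/\sigma-o(1))$.
\end{proof}

\begin{lemma}\label{lem:hide}
For every fixed $S$, we have $\Pr_A[f_A(S)\ne f_0(S)]\le2e^{-\delta^3K/2}$.
\end{lemma}

\begin{proof}
Fix $k$. If $\ell_k(S)\ge\ln(2/\delta)$, then the $k$-th maxima in $F_A$ and $F_0$ both equal $\delta/2$. Otherwise, they agree whenever $\ell_k(S\cap A)\le\delta$. This random variable has mean $\ell_k(S)/D\le\delta/2$. It is a sum of independent terms, one for each block. Their ranges sum to at most $1$, and each range is at most $1/(\delta K)$. By Hoeffding's inequality, it exceeds $\delta$ with probability at most $e^{-\delta^3K/2}$.
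\end{proof}

\begin{lemma}\label{lem:null}
Under $f_0$, every fair contract earns at most $(1-p)(1-\omega)+o(1)$ in instance I, and at most $0.2935+o(1)$ in instance II.
\end{lemma}

\begin{proof}
Let $S$ be a team with nonnegative revenue, and write $x=x(S)$ and $y=y(S)$.

In instance I, $f_0(S)\le1-e^{-y}$, and each marginal is at most $(1+o(1))e^{-y}/K$. The cut-off wages therefore sum to at least $(1-o(1))pye^y$. Up to $o(1)$, the revenue is at most
\[
(1-pye^y)(1-e^{-y})=1-e^{-y}-py(e^y-1).
\]
This function is concave. Its derivative at $y=\omega$ is $\omega-p/\omega=0$, and its value there is $(1-p)(1-\omega)$.

In instance II, put
\[
z=e^{-0.3x-0.7y},\qquad G(x,y)=1-0.28z-0.707e^{-y}\ \ge F_0(S).
\]
Jensen's inequality gives $G\le\sigma+1-e^{-\Lambda}$. So $\Lambda<F_0$ implies $\Lambda-1+e^{-\Lambda}<0.013$, and hence $\Lambda<0.17$.

We may assume $f_0(S)\ge0.18$. All marginals are $O(1/K)$, so $f_0(S-i)\ge0.17$, and thus $f_0(S-i)=F_0(S-i)$ for every $i\in S$. Consequently the marginal of a heavy member is at most $(1+o(1))\,\partial_xG/(\delta K)$. That of a light member is at most $(1+o(1))\,\partial_yG/K$.

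By Theorem~\ref{thm:share}, the total share is at least $|S|\cL_S\ge(1-o(1))\,yK\,r_i(S)$ for every $i\in S$. We choose $i$ heavy if possible, and use $\partial_xG=0.084z$. Up to $o(1)$, the revenue is then at most
\[
R_L=\Big(1-\frac{0.2709\,y}{\partial_yG(0,y)}\Big)G(0,y)\quad\text{if }x=0,
\qquad
R_H=\Big(1-\frac{97}{280}\cdot\frac yz\Big)G(x,y)\quad\text{if }x>0 .
\]
Appendix~\ref{app:null} shows that both expressions are at most $0.2935$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Fix the algorithm's random bits and run it on $f_0$. This determines its queries and its output team $S$. Add $S$ and the sets $S-i$ to the list of queries. We have $n\le2DK$, so Lemma~\ref{lem:hide} and a union bound show that, for small enough $\eta$, the functions $f_A$ and $f_0$ agree on the whole list with probability $1-o(1)$.

In that event the algorithm outputs the same team under $f_A$. The bound of Lemma~\ref{lem:null} applies to it, because that bound uses only the values of $S$ and the sets $S-i$. Averaging over the random bits and over $A$, some $A$ gives expected revenue at most this bound plus $o(1)$.

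Now divide by the lower bound on $\OPT$ in Lemma~\ref{lem:valid}, with $\delta$ small and $K$ large. The ratio approaches $1-\omega$ in instance I, and $0.2935/0.7<0.4193$ in instance II. \qed

\begin{remark}
Both theorems also hold when the output and the benchmark are required to be non-discriminatory. For the algorithm, let $\cL$ be the optimal common share and pay the enumerated small teams equally. Lemmas~\ref{lem:sub} and~\ref{lem:norm} remain valid. For the lower bounds, the contracts in Lemma~\ref{lem:valid} already have equal shares. Part (I) of Theorem~\ref{thm:hard} also holds with no fairness requirement, since its proof uses only cut-off wages.
\end{remark}

\section{Conclusions}

With value queries, the best ratio for fair team contracts is $1-\omega$ for identical costs and lies in $[0.364,0.42]$ for general costs. Finding the general constant remains open, and we have no reason to believe that either endpoint is exact. Our algorithm enumerates sets of large constant size, so a version with a small polynomial running time would also be of interest. Finally, our lower bounds do not address demand queries.

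\appendix

\section{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

Put $w=\beta+u$. Then $w\le b/(1-b)+1-b<1.21$. Let $L=-\ln0.636=0.45255\ldots$ and $\chi(t)=t/(1-e^{-t})$. We use the standard bounds $\chi(t)\ge1+t/2$, $\chi'\ge0$ and $0\le\chi''\le1/6$ for $t>0$.

We always choose the parameters so that $\mu t_1=\theta(t_1+t_2+0.61)$. Since $s=u+\theta\tau$, adding $0.61w$ to the left side of \eqref{eq:balance} then gives
\[
J=1.61\beta+(t_1+t_2+0.61)s+\mu t_2 .
\]
So we must show that $J\le\Psi(w,\mu)+0.61w-0.001$.

The function $\Psi(w,1.7)+0.61w$ is convex in $w$. At $w=0.334$ its value exceeds $1.0044$, and its derivative lies in $(-0.0002,0)$. Hence
\begin{equation}\label{eq:tan}
\Psi(w,1.7)+0.61w\ge1.004\qquad\text{for }0\le w\le1.21 .
\end{equation}

\paragraph{Case 1: $b+s(1-e^{-0.61})\le v$.} Take $\mu=1.7$, $t_2=d$ and $t_1=d+0.61$, where $d\in[0,L]$ solves
\[
b+s(1-e^{-t_1})=1-0.636e^d .
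\]
Such a $d$ exists by the intermediate value theorem, and it makes \eqref{eq:reach} an equality. We have
\[
J=1.61\beta-2\chi(t_1)b+j(d),\qquad j(d)=2\chi(d+0.61)(1-0.636e^d)+1.7d .
\]
Since $1.61/(1-b)<2.54$ and $2\chi(t_1)\ge2.61$, it follows that $J\le j(d)$.

On $[0,L]$ we have $j''\le2\cdot\frac16\cdot0.364-2\cdot0.636<0$, so $j$ is concave. Direct evaluation gives $j(0.13)<1.0014$ and $-0.008<j'(0.13)<0$. Therefore $J<1.0014+0.13\cdot0.008<1.003$, and \eqref{eq:tan} finishes this case.

\paragraph{Case 2: $b+s(1-e^{-0.61})>v$.} Let $t\in(0,0.61)$ solve $b+s(1-e^{-t})=v$. Take
\[
t_1=\max\{t,0.05\},\qquad t_2=0,\qquad \mu=\theta(1+0.61/t_1)\in[1.7,11.22].
\]
Then \eqref{eq:reach} holds, and $J=1.61\beta+(t_1+0.61)s$. Since $\theta/(w+1.7)\ge0.292$, inequality \eqref{eq:tan} gives
\[
\Psi(w,\mu)+0.61w\ge1.004+E(t_1),\qquad E(t)=0.636\ln(0.708+0.178/t).
\]
If $t<0.05$, then $J<1.6$ and $E(0.05)>0.9$, and we are done. So assume $t_1=t\in[0.05,0.61]$.

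The function $E$ is convex, with $E(L)>0.0613$ and $-0.502<E'(L)<-0.5$. Hence $E(t)\ge0.06+(L-t)/2$ on this interval. It therefore suffices to prove
\[
J\le M(t):=1.063+(L-t)/2 .
\]
Fix $t$ and substitute $s=(v-b)/(1-e^{-t})$. Then $J$ is convex in $b$. The constraint $s\le1-b$ confines $b$ to the interval $[(1-0.636e^t)_+,\,v]$, so we need only check its endpoints.

At $b=v$ we have $J<0.922<M(0.61)\le M(t)$. At the other endpoint,
\[
J=\begin{cases}
1.61\,(e^{-t}/0.636-1)+0.636\,(t+0.61)e^t,&0.05\le t\le L,\\[2pt]
0.364\,(t+0.61)/(1-e^{-t}),&L\le t\le0.61 .
\end{cases}
\]
Each branch is convex in $t$, and $M$ is linear. The following three comparisons complete the proof.
\[
\begin{array}{c|ccc}
t&0.05&L&0.61\\\hline
J\text{ is below}&1.240&1.0626&0.973\\
M(t)\text{ is at least}&1.264&1.0630&0.984
\end{array}
\]
\qed

\section{Completion of the Proof of Lemma~\ref{lem:null}}\label{app:null}

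Let $\Gamma(y)=G(0,y)=1-0.28e^{-0.7y}-0.707e^{-y}$. This function is positive, increasing and concave. Let $\Pi$ be convex with $\Pi'(0.6)>0$. Where $1-\Pi\ge0$, we may bound $1-\Pi$ and $\Gamma$ by their tangents at $0.6$, and then maximize the resulting quadratic. This gives, for all $y\ge0$,
\begin{equation}\label{eq:prod}
(1-\Pi(y))\Gamma(y)\le\left.\frac{\big((1-\Pi)\Gamma'+\Pi'\,\Gamma\big)^2}{4\,\Pi'\,\Gamma'}\right|_{y=0.6}.
\end{equation}
To five decimals, $\Gamma(0.6)=0.42802$ and $\Gamma'(0.6)=0.51679$.

\paragraph{The bound on $R_L$.} Take $\Pi=0.2709\,y/\Gamma'$. Write $\Gamma'=X_1+X_2$, with $X_1=0.196e^{-0.7y}$ and $X_2=0.707e^{-y}$. Then
\[
2(\Gamma'')^2=2(0.7X_1+X_2)^2\ge(X_1+X_2)(0.49X_1+X_2)=\Gamma'\,\Gamma''' .
\]
So $1/\Gamma'$ is increasing and convex, and hence $\Pi$ is convex. To five decimals, $\Pi(0.6)=0.31452$ and $\Pi'(0.6)=0.81520$. By \eqref{eq:prod}, $R_L<0.2935$.

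\paragraph{The bound on $R_H$.} Put $\kappa=97/280$ and $Y=1-0.707e^{-y}$. Then $R_H=(1-\kappa y/z)(Y-0.28z)$, where $0<z\le e^{-0.7y}$. As a function of $z>0$, this expression increases up to $z^*=\sqrt{\kappa yY/0.28}$, and it is at most $(\sqrt Y-\sqrt{0.097y})^2$.

Suppose $y\ge0.6$. Then $z^*>0.67>e^{-0.7y}$, so $R_H$ is at most its value at $z=e^{-0.7y}$. That value is $(1-\Pi)\Gamma$ for the convex function $\Pi=\kappa ye^{0.7y}$. To five decimals, $\Pi(0.6)=0.31635$ and $\Pi'(0.6)=0.74870$. By \eqref{eq:prod}, $R_H<0.2934$.

Suppose $y\le0.6$. We show that $0\le\sqrt Y-\sqrt{0.097y}\le\sqrt{0.293}$. The first inequality follows from $Y\ge0.293$. The second is equivalent to
\[
\psi(y):=0.707(1-e^{-y})-0.097y\le2\sqrt{0.293\cdot0.097\,y}.
\]
This holds at $y=0.6$, where the left side is below $0.2608$ and the right side is above $0.2611$. The function
\[
2y\psi'(y)-\psi(y)=0.707\big((2y+1)e^{-y}-1\big)-0.097y
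\]
is concave on $[0,0.6]$, vanishes at $0$, and is positive at $0.6$. So it is nonnegative there, and $\psi(y)/\sqrt y$ is nondecreasing. The inequality therefore holds on all of $[0,0.6]$, which gives $R_H\le0.293$. \qed

\end{document}
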